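\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tu}{\tilde u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Exact convergence rates to pushed traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact rate at which solutions of monostable reaction-diffusion equations approach a pushed traveling wave. An, Henderson and Ryzhik proved the upper bound $t^{-1/2}e^{-\omega t}$, $\omega=c_*^2/4-1$, at and ahead of the front, for steep initial conditions and a class of nonlinearities that contains the Hadeler-Rothe family. We show that the true rate in their setting is $t^{-3/2}e^{-\omega t}$. For the Hadeler-Rothe family, this rate holds on the whole line, steepness is replaced by a sharp moment condition, and slower monotone tails obey an explicit two-sided formula. For an arbitrary pushed nonlinearity, we give the complete list of rates that initial conditions decaying faster than the wave can produce, and identify the profile of the error. We also show that the bound $t^{-1/2}e^{-\omega t}$ is false for some nonlinearities.
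\end{abstract}

\section{Introduction}

This paper concerns the rate at which solutions of
\begin{equation}\label{e.rde}
u_t=u_{xx}+f(u),\qquad t>0,\ x\in\R,
\end{equation}
approach a traveling wave. Throughout, $f\in C^2([0,1])$ satisfies
\begin{equation}\label{e.f}
f(0)=f(1)=0,\qquad f'(0)=1,\qquad f>0\ \text{ on }(0,1),
\end{equation}
and the initial condition $u_0:\R\to[0,1]$ is measurable and not almost everywhere zero.

\subsection*{Pushed traveling waves}

Let $c=c_*\ge2$ be the minimal wave speed and $U$ the corresponding profile:
\[
U''+cU'+f(U)=0,\qquad U'<0,\qquad U(-\infty)=1,\quad U(+\infty)=0.
\]
We always assume that the wave is \emph{pushed}, that is, $c>2$, and we write
\[
\omega=\frac{c^2}{4}-1,\qquad \lambda_\pm=\frac c2\pm\sqrt\omega .
\]
It is classical~\cite{AW,HR} that, for some $A_0>0$,
\begin{equation}\label{e.tail}
U(x)\sim A_0e^{-\lambda_+x}\quad\text{and}\quad U'(x)\sim-\lambda_+U(x)\qquad\text{as }x\to+\infty,
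\end{equation}
whereas a wave of non-minimal speed decays with the smaller of its two characteristic exponents. We measure the distance from $u$ to the wave by
\[
d(t)=\inf_{\sigma\in\R}\|u(t,\cdot+\sigma)-U\|_{L^\infty(\R)},\qquad
d_\Lambda(t)=\inf_{\sigma\in\R}\|u(t,\cdot+\sigma)-U\|_{L^\infty([-\Lambda,\infty))},\quad\Lambda>0.
\]

\subsection*{Known convergence rates}

Rothe~\cite{Rothe} proved, when $f'(1)<0$, that $d(t)$ decays exponentially provided that
\begin{equation}\label{e.rothe}
\liminf_{x\to-\infty}u_0(x)>0\qquad\text{and}\qquad u_0(x)\le Ce^{-\gamma x}\ \text{ for some }\gamma>\lambda_- .
\end{equation}
As in the earlier works of Sattinger~\cite{Sattinger} and of Fife and McLeod~\cite{FM}, the exponent comes from a spectral gap, and the exact rate is not identified.

An explicit rate was obtained by An, Henderson and Ryzhik~\cite{AHR}. Define the profile function $\eta$ by $-U'=\eta(U)$, so that $f=\eta(c-\eta')$, and set
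\begin{equation}\label{e.Q}
Q=\eta'(c-\eta')+\eta\eta''=f'+2\eta\eta''.
\end{equation}
Let us call $u_0$ \emph{steep} if it vanishes on a right half-line and $-u_0'\ge\eta(u_0)$ in the sense of distributions. The step function $\one(x\le0)$ is an example. Theorem~2.1(ii) of~\cite{AHR} states that, for steep $u_0$,
\begin{equation}\label{e.AHR}
d_\Lambda(t)\le C_\Lambda\,t^{-1/2}e^{-\omega t}
\end{equation}
when $f$ is a pushed Hadeler-Rothe nonlinearity; see~\eqref{e.HR} below. The same paper extends~\eqref{e.AHR} to nonlinearities with $Q\le1$ and $\eta''\le0$, and sketches a lower bound $e^{-\omega t+o(t)}$. Its main tool is the shape defect function $-u_x-\eta(u)$ of~\cite{AHR2}.

The other half of that theorem is the rate $O(1/t)$ for $c_*=2$. This rate is optimal in the Fisher-KPP case by the work of Graham~\cite{Graham}, and it was recently extended to equations with nonlinear advection by Patterson~\cite{Patterson}. We do not discuss the case $c_*=2$ further.

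Finer information on pushed fronts has so far been formal. Ebert and van Saarloos~\cite{EvS} discuss relaxation in terms of the linearized spectrum. Exponential corrections with algebraic prefactors are predicted by matched asymptotic expansions in the work of Leach and Needham~\cite{LN} and, for a reaction with a cut-off, of Tisbury, Needham and Tzella~\cite{TNT}. We are not aware of a proof of an exact rate.

\subsection*{An informal statement of the results}

The estimate~\eqref{e.AHR} raises three questions: whether it is sharp, whether steepness is needed, and whether it holds for all pushed nonlinearities. The answer to each is no. The exact rate is decided by the operator
\begin{equation}\label{e.H}
H=-\partial_x^2+\omega+V(x),\qquad V=1-f'(U),
\end{equation}
whose lowest eigenvalue is $0$ and whose essential spectrum is $[\omega,\infty)$. For every pushed $f$ and every steep $u_0$, we prove that
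\begin{equation}\label{e.informal}
d_\Lambda(t)\asymp
\begin{cases}
e^{-\mu_1t}&\text{if $H$ has a second eigenvalue $\mu_1\in(0,\omega)$},\\
t^{-1/2}e^{-\omega t}&\text{if it has none, but $H\phi=\omega\phi$ has a bounded solution $\phi\not\equiv0$},\\
t^{-3/2}e^{-\omega t}&\text{otherwise}.
\end{cases}
\end{equation}
Here and below, $\asymp$ means that the ratio of the two sides lies between two positive constants for large $t$. All three alternatives occur for every $c>2$, and the condition $Q\le1$ forces the last one. Thus, under the hypotheses of~\cite{AHR}, the bound~\eqref{e.AHR} improves by exactly a factor of $t$. Without those hypotheses it can fail by an exponential factor.

The upper bounds in~\eqref{e.informal} require only that $\int_0^\infty xe^{cx/2}u_0\,dx<\infty$. Neither monotonicity of $u_0$ nor the sign condition $f'(1)<0$ is needed. An initial condition that is not steep may converge faster than~\eqref{e.informal}. We show that if $u_0=o(U)$ at $+\infty$, for instance if $u_0$ is compactly supported, then its rate belongs to an explicit discrete list, and that each rate in the list is attained. In particular, no such solution improves on $e^{-\omega t}$ by more than a power of $t$.

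\subsection*{Organization of the paper}

The results are stated in Section~\ref{s.results}, first for the Hadeler-Rothe family and then in general. Section~\ref{s.prelim} contains the estimates that follow from the comparison principle, and Section~\ref{s.linear} treats the linearized problem. The general theorem is proved in Section~\ref{s.general} and the Hadeler-Rothe theorem in Section~\ref{s.HR}. In Section~\ref{s.example} we construct nonlinearities for which the first two alternatives in~\eqref{e.informal} occur.

\section{Exact convergence rates}\label{s.results}

\subsection{The main result for the Hadeler-Rothe nonlinearities}

The pushed Hadeler-Rothe nonlinearities are
\begin{equation}\label{e.HR}
f(u)=(u-u^n)(1+\chi nu^{n-1}),\qquad n\ge2,\quad\chi>1.
\end{equation}
For them, $c=\sqrt\chi+1/\sqrt\chi$, $\lambda_\pm=\chi^{\pm1/2}$ and $\eta(u)=\sqrt\chi(u-u^n)$; see~\cite{AHR2,HR}. A direct computation gives
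\begin{equation}\label{e.QHR}
1-Q(u)=n\big(1+\chi(n-2)\big)u^{n-1}+\chi nu^{2n-2},\qquad Q(1)=f'(1)\le-1-2\chi<-1-\omega .
\end{equation}
Let $\Psi$ be a solution of $\Psi''+c\Psi'+(f'(U)+\omega)\Psi=0$ that tends to zero from above at $-\infty$. It is unique up to a positive factor. The initial condition enters through the nondecreasing function
\begin{equation}\label{e.I}
I(t)=\int_0^\infty y\,e^{\frac{cy}2-\frac{y^2}{4t}}u_0(y)\,dy,\qquad 0<t\le\infty .
\end{equation}

\begin{thm}\label{t.HR}
Let $f$ be given by~\eqref{e.HR}, and let $u_0$ satisfy~\eqref{e.rothe}.
\begin{enumerate}[(i)]
\item If $I(\infty)<\infty$, there are $x_\infty,a\in\R$ such that
\[
\lim_{t\to\infty}\Big\|t^{3/2}e^{\omega t}\big(u(t,\cdot+ct+x_\infty)-U\big)-a\Psi\Big\|_{L^\infty(\R)}=0 .
\]
If $u_0$ is steep, then $a>0$ and $d(t)\asymp d_\Lambda(t)\asymp t^{-3/2}e^{-\omega t}$.
\item If $I(\infty)=\infty$, then $d(t)\ge C^{-1}t^{-3/2}e^{-\omega t}I(t)$ for large $t$. If, in addition, $u_0$ is nonincreasing, then
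\[
d(t)\asymp t^{-3/2}e^{-\omega t}I(t).
\]
\end{enumerate}
In particular, $d(t)=O(t^{-3/2}e^{-\omega t})$ if and only if $\int_0^\infty xe^{cx/2}u_0(x)\,dx<\infty$.
\end{thm}

For example, a nonincreasing $u_0$ comparable to $x^{-b}e^{-cx/2}$ at $+\infty$, with $b<2$, has $d(t)\asymp t^{-(1+b)/2}e^{-\omega t}$. One comparable to $e^{-\gamma x}$, with $\lambda_-<\gamma<c/2$, has $d(t)\asymp e^{-(c\gamma-\gamma^2-1)t}$. If one sets $c=2$, the moment condition becomes the one found by Bramson~\cite{Bramson} for the location of a Fisher-KPP front.

\subsection{The general case}

For any pushed $f$, the operator $H$ has finitely many eigenvalues below $\omega$:
\[
0=\mu_0<\mu_1<\dots<\mu_N<\omega,\qquad N\ge0 .
\]
We put $\mu_j=\omega$ for $j>N$. Let $\phi_j$ be the solution of $H\phi_j=\mu_j\phi_j$ that is positive and square integrable near $-\infty$, normalized as in Section~\ref{s.linear}, and let $\Psi_j=e^{-cx/2}\phi_j$. Thus $\Psi_0$ is a positive multiple of $-U'$. We say that $H$ is \emph{resonant} if $\phi_{N+1}$ is bounded. Set $\nu=1/2$ if $H$ is resonant and $\nu=3/2$ if it is not. The possible rates are
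\begin{equation}\label{e.rho}
\rho_j(t)=e^{-\mu_jt}\quad(1\le j\le N),\qquad\qquad \rho_{N+1+m}(t)=t^{-\nu-m}e^{-\omega t}\quad(m=0,1,2,\dots).
\end{equation}
Note that $\rho_1$ is the right side of~\eqref{e.informal}. The asymptotics we prove have the form
\begin{equation}\label{e.main}
\frac{u(t,x+ct+x_\infty)-U(x)}{\rho_j(t)}\longrightarrow a\Psi_j(x)\qquad\text{as }t\to\infty,\text{ uniformly on each }[-\Lambda,\infty).
\end{equation}

\begin{thm}\label{t.general}
Let $f$ satisfy~\eqref{e.f}, with $c>2$.
\begin{enumerate}[(i)]
\item If $I(\infty)<\infty$, then~\eqref{e.main} holds with $j=1$ and some $x_\infty,a\in\R$.
\item If $u_0(x)=o(e^{-\lambda_+x})$ as $x\to+\infty$, then~\eqref{e.main} holds with some $x_\infty$, some $j\ge1$ and $a\ne0$. Moreover, $d_\Lambda(t)\asymp\rho_j(t)$ for every $\Lambda>0$. The index $j$ is at most the number of sign changes of $u_0-U(\cdot-x_\infty)$. If $u_0$ is steep, then $j=1$ and $a>0$.
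\item Every $j\ge1$ arises in (ii) from some $u_0$ that tends to $1$ at $-\infty$ and vanishes on a right half-line.
\item In (i) and (ii), the convergence is uniform on $\R$ if $\liminf_{x\to-\infty}u_0(x)>0$ and $\mu_j<-f'(1)$.
\end{enumerate}
\end{thm}

A restriction on $f'(1)$ is unavoidable in (iv). Indeed, if $u_0(-\infty)=1/2$, then $u(t,-\infty)$ solves $\dot z=f(z)$, and so $d(t)\ge e^{f'(1)t+o(t)}$.

The next result relates the spectrum of $H$ to the hypotheses of~\cite{AHR}.

\begin{prop}\label{p.cases}
\begin{enumerate}[(i)]
\item If $Q\le1$ on $(0,1)$, then $N=0$ and $H$ is not resonant.
\item Let $c>2$ and $\eps>0$. Among the real analytic $f$ that satisfy~\eqref{e.f} and $f'(1)<0$ and have minimal speed $c$, there is one with $N\ge1$ and $\mu_1<\eps$. There is also one for which $N=0$ and $H$ is resonant.
\end{enumerate}
\end{prop}

By Theorem~\ref{t.general}, the bound~\eqref{e.AHR} holds for a steep $u_0$ if and only if $N=0$. By Proposition~\ref{p.cases}(ii), no exponential rate that depends on $c$ alone is valid for all pushed nonlinearities.

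\subsection{Discussion of the proof}

The gain over~\eqref{e.AHR} has a simple source. The shape defect function grows at a rate close to $Q(u)$, and~\eqref{e.AHR} is obtained by replacing $Q$ with $1$. However, $1-Q$ is bounded away from zero behind the front. It therefore acts as an absorbing wall near $x=ct$, which turns the factor $t^{-1/2}$ of the heat kernel into $t^{-3/2}$. We follow this idea directly in the proof of Theorem~\ref{t.HR}(ii).

For general $f$, we work with the weighted difference $v=e^{cx/2}(u(t,x+ct+x_\infty)-U)$, which solves $v_t+Hv=F$. The weight is small behind the front, so $F$ is not quadratic in the norm of $v$. The positivity of $f$ nevertheless gives a barrier there, which shows that $F$ decays faster than $v$ and is exponentially localized. The solution is then described by finitely many eigenfunctions and by a spectral amplitude $\cA(E)$, where $\omega+E$ is the spectral parameter. The alternative between $t^{-1/2}$ and $t^{-3/2}$ is the usual one at the threshold of a Schr\"odinger operator; see, for example,~\cite{Murata}.

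The main point in the lower bounds is that $\cA$ cannot vanish to infinite order at $E=0$. We continue $\cA$ analytically down to the translation eigenvalue $E=-\omega$ and compute its limit there. The limit is not zero because $u_0$ lacks the tail of the wave. This step is close in spirit to the use of Laplace transforms by Berestycki, Brunet and Derrida~\cite{BBD} for a solvable free boundary problem.

\section{Preliminary estimates}\label{s.prelim}

We work in the moving frame, where $\tu(t,x)=u(t,x+ct)$ solves
\begin{equation}\label{e.moving}
\tu_t=\tu_{xx}+c\tu_x+f(\tu).
\end{equation}
All functions to which we apply the comparison principle grow at most exponentially in $x$. We also use Sturm's theorem for such solutions of linear equations with bounded coefficients~\cite{Angenent,KPP}: the number of sign changes does not increase in time, and the property
\begin{equation}\label{e.sturm}
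z\ge0\text{ on }(-\infty,x_0)\quad\text{and}\quad z\le0\text{ on }(x_0,\infty),\qquad\text{for some }x_0\in[-\infty,\infty],
\end{equation}
is preserved. If $u_0$ is steep, then $U^{-1}(u_0(x))-x$ is nondecreasing, so $u_0-U(\cdot-\xi)$ satisfies~\eqref{e.sturm} for every $\xi$.

Extend $f$ by zero outside $[0,1]$. Let $M=\max_{[0,1]}|f'|$ and
\[
g(a,b)=\frac{f(a)-f(b)}{a-b},\qquad g(b,b)=f'(b).
\]
The function $g$ is continuous on $[0,1]^2$, and $g(\cdot,1)\le0$. Hence we may fix $L>0$ so that
\begin{equation}\label{e.L}
g(a,U(x))\le\tfrac14\qquad\text{for all }x\le-L\text{ and }a\in[0,1].
\end{equation}
The same inequality then holds for all $a\in\R$.

\subsection{A rough exponential rate}

The following result is a variant of Rothe's theorem~\cite{Rothe}. We give a proof because we allow $f'(1)=0$ and assume nothing about $u_0$ at $-\infty$. It combines barriers of the type used in~\cite{FM,Rothe} with the squeezing argument of Chen~\cite{Chen}.

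\begin{prop}\label{p.rough}
Suppose that $u_0\le Ce^{-\gamma x}$ with $\gamma\in(\lambda_-,c/2]$. There are $x_\infty\in\R$ and $\delta>0$ such that
\[
|\tu(t,x+x_\infty)-U(x)|\le Ce^{-\delta t-\gamma x}\qquad\text{for all }t\ge0,\ x\in\R .
\]
\end{prop}

\begin{proof}
\emph{Step 1: barriers.} Let $2\delta_0=c\gamma-\gamma^2-1>0$. For $K\ge1$ and $0<q\le q_0:=1/K$, set
\[
u^\pm=U(y)\pm qe^{-\delta_0t-\gamma x},\qquad y=x\mp Kq(1-e^{-\delta_0t}).
\]
Then
\[
\pm\big(u^\pm_t-u^\pm_{xx}-cu^\pm_x-f(u^\pm)\big)
=qe^{-\delta_0t-\gamma x}\Big[K\delta_0e^{\gamma x}|U'(y)|+1+\delta_0-g(u^\pm,U(y))\Big].
\]
Since $|y-x|\le1$, we have $g(u^\pm,U(y))\le1+\delta_0$ outside a compact interval that does not depend on $K$. On the left this follows from~\eqref{e.L}, and on the right from $f'(0)=1$. We fix $K$ so that the first term in the bracket exceeds $M$ on that interval. Then $u^+$ is a supersolution and $u^-$ is a subsolution.

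Say that $\tu(t)$ is $(\xi,h,q)$-\emph{trapped} if
\[
U(x+h)-qe^{-\gamma x}\le\tu(t,x+\xi)\le U(x-h)+qe^{-\gamma x}\qquad\text{for all }x .
\]
The function $u_0$ lies below a translate of $U+q_0e^{-\gamma x}$. The function $U-q_0e^{-\gamma x}$ is less than $1$ and, by~\eqref{e.tail}, negative outside a compact set. It therefore lies below $u(t,\cdot)$ at some time, because $u\to1$ locally uniformly~\cite{AW}. Hence there is $h_1>0$ such that $\tu(t)$ is $(0,h_1,Ce^{-\delta_0t})$-trapped for large $t$. With $q_1=q_0e^{-\gamma h_1}$ and $K_1=Ke^{\gamma h_1}$, the barriers also show that, for $h\le h_1$ and $q\le q_1$,
\begin{equation}\label{e.trap}
\tu(s)\text{ is $(\xi,h,q)$-trapped}\quad\Longrightarrow\quad\tu(s+t)\text{ is $(\xi,h+K_1q,qe^{-\delta_0t})$-trapped for all }t\ge0.
\end{equation}

\emph{Step 2: squeezing.} We claim that there are $\vartheta,\eps\in(0,1)$ and $T>0$ with the following property. If $h\le h_1$ and $\tu(s)$ is $(\xi,h,\eps h)$-trapped, then $\tu(s+T)$ is $(\xi',h',\eps h')$-trapped, with $h'=(1-\vartheta/2)h$ and $|\xi'-\xi|\le h$.

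We may take $s=\xi=0$. The functions $D^+=U(x-h)-\tu$ and $D^-=\tu-U(x+h)$ solve linear equations whose zeroth order coefficients are bounded by $M$. Initially, $D^\pm\ge-\eps he^{-\gamma x}$, and $D^++D^-\ge h/C$ on $[0,1]$. So the positive part of one of them has integral at least $h/(2C)$ over $[0,1]$. The two cases are symmetric, and we suppose that it is $D^+$. Evolving the positive and negative parts separately, we find for each $R$ a constant $c_R>0$ such that
\[
D^+(1,x)\ge c_Rh\,\one(|x|\le R)-e^M\eps he^{-\gamma x},\qquad D^-(1,x)\ge-e^M\eps he^{-\gamma x}.
\]
Next,
\[
U(x-h)-U(x-h+2\vartheta h)\le2\vartheta h\sup_{|y-x|\le h_1}|U'(y)| .
\]
For $|x|\ge R$, the right side is at most $\eps_R\vartheta he^{-\gamma x}$, where $\eps_R\to0$ as $R\to\infty$. For $|x|\le R$, it is at most $c_Rh$ if $\vartheta$ is small, depending on $R$. It follows that $\tu(1)$ is $(-\vartheta h,(1-\vartheta)h,q')$-trapped, with
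\[
q'=e^{\gamma h_1}(e^M\eps+\eps_R\vartheta)h .
\]
We choose $R$, then $\vartheta$, and then $\eps$, so that $K_1q'\le\vartheta h/2$ and $q'\le q_1$ for all $h\le h_1$. The claim follows from~\eqref{e.trap} once $T$ is large.

We iterate the claim, starting at a large time with $h=h_1$. The widths tend to zero geometrically, and the centers converge geometrically to some $x_\infty$. We conclude by using~\eqref{e.trap} at the intermediate times, together with $|U'|\le Ce^{-\gamma x}$. On bounded time intervals the estimate follows from the upper barrier.
\end{proof}

From now on we take $x_\infty=0$, which can be arranged by translating either $u_0$ or $U$, and we write
\[
p=\tu-U,\qquad v=e^{cx/2}p .
\]

\subsection{Estimates behind the front}

The function $v$ solves
\begin{equation}\label{e.v}
v_t+Hv=F,\qquad F=\big(g(\tu,U)-f'(U)\big)v,\qquad |F|\le C|p||v|.
\end{equation}
The next lemma shows that $F$ is always of higher order. We fix $\theta=1/(2c)$.

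\begin{lem}\label{l.F}
Suppose that $\|v(t)\|_\infty\le Ce^{-rt}$ for $t\ge0$, where $0<r\le\omega$. Then
\[
|F(t,x)|\le Ce^{-(1+\theta)rt-|x|/4}\qquad\text{and}\qquad|F(t,x)|\le Ce^{-2rt-cx/2}.
\]
\end{lem}

\begin{proof}
The second bound is immediate from~\eqref{e.v}. For the first, write $v_t=v_{xx}-(c^2/4-g(\tu,U))v$. By~\eqref{e.L}, $c^2/4-g(\tu,U)\ge\omega+3/4$ for $x\le-L$, so $e^{-rt+x/2}$ is a supersolution there. Since $|v(0,x)|\le e^{cx/2}$, we obtain $|v|\le Ce^{-rt}\min(1,e^{x/2})$. Finally, $|p|\le1$ gives $|p|\le|p|^\theta\le Ce^{-\theta rt-x/4}$.
\end{proof}

The following lemma is needed only for estimates that are uniform on $\R$.

\begin{lem}\label{l.back}
Assume~\eqref{e.rothe}. Let $\rho(t)=t^{-l}e^{-\mu t}$, with $l\ge0$ and $0<\mu<b<-f'(1)$, and suppose that $p(t,x)=O(\rho(t))$ for each $x$. There are $R,T,\eps>0$ such that
\[
|p(t,x)|\le C\rho(t)e^{\eps x}+Ce^{-bt}\qquad\text{for }x\le-R,\ t\ge T .
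\]
\end{lem}

\begin{proof}
Choose $\tau\in(0,1)$ with $f'\le-b$ on $[1-\tau,1]$, and $R$ with $U(-R)>1-\tau$. There is $T_0>0$ such that $\tu(t,-R)\ge1-\tau$ for $t\ge T_0$. Let $z$ solve $\dot z=f(z)$ with $z(T_0)=\inf_{x\le-R}\tu(T_0,x)>0$. Then $\min(z(t),1-\tau)$ is a subsolution of~\eqref{e.moving}, so $\tu\ge1-\tau$ on $(-\infty,-R]$ for large $t$. In that region, $p_t=p_{xx}+cp_x+g(\tu,U)p$ with $g(\tu,U)\le-b$. Both $e^{-bt}$ and $\rho(t)e^{\eps x}$ are supersolutions for large $t$ if $\eps^2+c\eps<b-\mu$.
\end{proof}

\section{The linearized problem}\label{s.linear}

Apart from the numbering of the eigenvalues, this section uses only that $V$ is real, bounded and continuous, with
\begin{equation}\label{e.V}
V\ge\tfrac34\ \text{ on }(-\infty,-L]\qquad\text{and}\qquad|V(x)|\le Ce^{-\lambda_+x}.
\end{equation}

\subsection{The spectrum near the threshold}

The Dirichlet realization of $-\partial_x^2+V$ on $(-\infty,-L)$ has its spectrum in $[3/4,\infty)$. Hence, for $\Re E<1/2$, there is a unique solution of
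\[
-\phi''+V\phi=E\phi\ \text{ on }\R,\qquad\phi(-L,E)=1,\qquad\phi(\cdot,E)\in L^2(-\infty,0),
\]
and it is analytic in $E$. We take $\phi_j=\phi(\cdot,\mu_j-\omega)$. Write $k=\sqrt E$ and
\[
\mathcal D=\{E:\ \Re E<\tfrac12,\ |\Im k|<\lambda_+/2\}.
\]
Since $\sqrt\omega<\lambda_+/2<c/2$, this convex set contains $[-\omega,0]$. We use the notation
\[
\hat z(E)=\int_\R z(x)\phi(x,E)\,dx,\qquad\|z\|_*=\|z\|_\infty+\int_\R(1+x_+)|z|\,dx .
\]
The next lemma is standard Weyl-Titchmarsh theory. We include the computation.

\begin{lem}\label{l.spec}
There are analytic functions $\alpha,\beta$ on $\mathcal D$, with no common zero, such that, locally uniformly in $E\in\mathcal D$,
\begin{equation}\label{e.phi}
\phi(x,E)=O(e^{x/2})\ \ (x\le0),\qquad
\phi(x,E)=\alpha(E)\cos kx+\beta(E)\frac{\sin kx}{k}+O(e^{-\lambda_+x/2})\ \ (x\ge0).
\end{equation}
If $0<\eps<1/2$ and $\|z\|_*<\infty$, the spectral projection of $H$ onto $[\omega,\omega+\eps)$ maps $z$ to
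\begin{equation}\label{e.proj}
\int_0^\eps\hat z(E)\phi(\cdot,E)\varrho(E)\,dE,\qquad\text{where}\quad\varrho(E)=\frac{\sqrt E}{\pi(\beta(E)^2+E\alpha(E)^2)} .
\end{equation}
\end{lem}

\begin{proof}
On $(-\infty,-L)$ we have $|\phi|''\ge|\phi|/4$ in the sense of distributions, so $|\phi|\le e^{(x+L)/2}$. For $x\ge0$,
\[
\phi(x)=\phi(0)\cos kx+\phi'(0)\frac{\sin kx}k+\int_0^x\frac{\sin k(x-y)}kV(y)\phi(y)\,dy .
\]
Gronwall's inequality gives $|\phi|\le C(1+x)e^{|\Im k|x}$. Writing $\int_0^x=\int_0^\infty-\int_x^\infty$ yields~\eqref{e.phi}, with
\[
\alpha=\phi(0)-\int_0^\infty\frac{\sin ky}kV\phi\,dy,\qquad\beta=\phi'(0)+\int_0^\infty\cos(ky)V\phi\,dy .
\]
If both vanished, $\phi$ would be a decaying solution of a homogeneous Volterra equation at $+\infty$, and hence zero.

By~\eqref{e.phi}, $H$ has no eigenvalue in $[\omega,\omega+1/2)$. For $E\in(0,1/2)$, let $\psi\sim e^{ikx}$ be the Jost solution at $+\infty$. The Wronskian $\phi'\psi-\phi\psi'$ equals $\beta-ik\alpha\ne0$. Thus the resolvent kernel extends continuously to $\omega+E+i0$, where it equals $\phi(x)\psi(y)/(\beta-ik\alpha)$ for $x\le y$. Comparing the behavior at $+\infty$, we see that $\Im[\psi/(\beta-ik\alpha)]=\pi\varrho\phi$. Stone's formula gives~\eqref{e.proj} for compactly supported $z$, and the general case follows by approximation.
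\end{proof}

By~\eqref{e.phi}, $\phi(\cdot,0)$ has finitely many zeros. By the oscillation theorem~\cite{Weidmann}, their number is the number of eigenvalues below $\omega$, and $\phi_j$ changes sign exactly $j$ times for $0\le j\le N+1$. Also, $H$ is resonant if and only if $\beta(0)=0$, and in that case $\beta(E)=O(E)$. Therefore
\begin{equation}\label{e.density}
\varrho(E)\sim\varrho_0E^{\nu-1}\quad\text{as }E\downarrow0,\qquad\text{with }\varrho_0>0 .
\end{equation}

\subsection{The forced equation}

Let $v$ now be the solution of $v_t+Hv=F$, $v(0)=v_0$, for any real data such that
\begin{equation}\label{e.data}
\|v_0\|_*\le K,\qquad|F(t,x)|\le Ke^{-rt-|x|/4},\qquad r>0 .
\end{equation}
For $i\le N$ with $\mu_i<r$, define
\begin{equation}\label{e.ai}
a_i=\frac1{\|\phi_i\|_2^2}\Big(\int v_0\phi_i\,dx+\int_0^\infty e^{\mu_it}\int F\phi_i\,dx\,dt\Big),
\qquad\text{and let}\quad v^\perp=v-\sum_{i\le N,\ \mu_i<r}a_ie^{-\mu_it}\phi_i .
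\end{equation}
If $r>\omega$, we also define the amplitude
\begin{equation}\label{e.A}
\cA(E)=\hat v_0(E)+\int_0^\infty e^{(\omega+E)t}\hat F(t,E)\,dt .
\end{equation}
By~\eqref{e.phi}, it is continuous for $0\le E<\min(r-\omega,1/2)$.

\begin{lem}\label{l.linear}
\begin{enumerate}[(i)]
\item If $0<r'<r$ and $r'\le\omega$, then $\|v^\perp(t)\|_\infty\le CKe^{-r't}$ for $t\ge0$.
\item Suppose that $r>\omega$ and $\cA(E)=(a'+o(1))E^m$ as $E\downarrow0$, for an integer $m\ge0$. Let $j=N+1+m$. Then $|v^\perp|\le C(1+x_+)\rho_j(t)$ for $t\ge1$, and
\[
v^\perp(t,\cdot)/\rho_j(t)\to\varrho_0\Gamma(m+\nu)a'\phi_j\qquad\text{locally uniformly}.
\]
If $a'\ne0$, then $v^\perp(t,\cdot)$ changes sign at least $j$ times for large $t$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $0<r'<r$, let $P$ be the spectral projection of $H$ onto $[r',\infty)$. Since $V$ is bounded, $\|e^{-tH}P\|_{L^2\to L^\infty}\le C(1+t^{-1/4})e^{-r't}$. Duhamel's formula gives
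\begin{equation}\label{e.high}
\|Pv(t)\|_\infty\le CKe^{-r't}\qquad\text{for }t\ge1.
\end{equation}
If $i\le N$ and $\mu_i<r$, the component of $v(t)$ along $\phi_i$ has the coefficient
\[
a_ie^{-\mu_it}-\|\phi_i\|_2^{-2}\int_t^\infty e^{\mu_i(s-t)}\int F(s)\phi_i\,dx\,ds=a_ie^{-\mu_it}+O(Ke^{-rt}).
\]
This proves (i). Indeed, the terms of~\eqref{e.ai} with $\mu_i\ge r'$ are $O(Ke^{-r't})$, and the bound for $t\le1$ follows from the maximum principle.

For (ii), fix $0<\eps<\min(r-\omega,1/2)$. In the same way, $\hat v(t,E)=e^{-(\omega+E)t}\cA(E)+O(e^{-rt})$ uniformly on $[0,\eps]$. We use~\eqref{e.proj}, the bound $|\phi(x,E)|\le C(1+x_+)$, and~\eqref{e.high} with $r'=\omega+\eps$, and find
\begin{equation}\label{e.rep}
v^\perp(t,x)=e^{-\omega t}\int_0^\eps e^{-Et}\cA(E)\phi(x,E)\varrho(E)\,dE+O\big((1+x_+)e^{-(\omega+\eps)t}\big).
\end{equation}
The bound and the limit in (ii) follow from~\eqref{e.density}, the substitution $E=s^2/t$, and dominated convergence.

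If $a'\ne0$, this limit accounts for $N+1$ sign changes in a fixed compact interval. The others are at $x=y\sqrt t$, with $y>0$. By~\eqref{e.phi}, $t^{1/2-\nu}\phi(y\sqrt t,s^2/t)$ is bounded for fixed $y$ and $s^2\le\eps t$. It converges to $\beta(0)\sin(ys)/s$ if $\nu=3/2$, and to $\alpha(0)\cos(ys)$ if $\nu=1/2$. By~\eqref{e.rep}, $t^{1/2-\nu}v^\perp(t,y\sqrt t)/\rho_j(t)$ then converges to a nonzero multiple of
\[
\int_0^\infty e^{-s^2}s^{2m+1}\sin(ys)\,ds\qquad\text{or}\qquad\int_0^\infty e^{-s^2}s^{2m}\cos(ys)\,ds,
\]
respectively. These are nonzero multiples of $\partial_y^{2m+1}e^{-y^2/4}$ and $\partial_y^{2m}e^{-y^2/4}$. Each of them changes sign $m$ times on $(0,\infty)$.
\end{proof}

\section{The proof of Theorem~\ref{t.general}}\label{s.general}

\subsection{The leading term: parts (i) and (iv)}

The function $e^{cx/2}\tu$ solves a heat equation with a bounded potential. Hence $I(\infty)<\infty$ implies $\|e^{cx/2}\tu(1,\cdot)\|_*<\infty$. A shift of time changes only the constants $a$ and $x_\infty$ in~\eqref{e.main}, so we may assume that $\|e^{cx/2}u_0\|_*<\infty$. Under the hypothesis of part (ii), no such shift is needed.

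Proposition~\ref{p.rough} with $\gamma=c/2$ gives $\|v(t)\|_\infty\le Ce^{-rt}$ for some $r\in(0,\omega]$. By Lemma~\ref{l.F}, \eqref{e.data} holds with the exponent $(1+\theta)r$. We apply Lemma~\ref{l.linear}(i). As $v\to0$, we have $a_0=0$. If one of the coefficients~\eqref{e.ai} is nonzero, let $a_j$ be the first such. Choosing $r'>\mu_j$, we get $e^{\mu_jt}v\to a_j\phi_j$ uniformly. Otherwise $v=v^\perp$, and we may replace $r$ by $\min(\omega,(1+\theta/2)r)$ and repeat the argument. After finitely many steps we reach one of two conclusions:
\begin{enumerate}[(A)]
\item $e^{\mu_jt}v(t)\to a\phi_j$ uniformly, for some $1\le j\le N$ and $a\ne0$;
\item $\|v(t)\|_\infty\le Ce^{-\omega t}$, the bounds~\eqref{e.data} hold with the exponent $(1+\theta)\omega$, and $a_0=\dots=a_N=0$.
\end{enumerate}
If $N\ge1$, either conclusion gives~\eqref{e.main} with $j=1$, possibly with $a=0$. If $N=0$, then (B) holds and we apply Lemma~\ref{l.linear}(ii) with $m=0$ and $a'=\cA(0)$. The convergence of $p/\rho_1$ is uniform on $[-\Lambda,\infty)$ because $(1+x_+)e^{-cx/2}\to0$ at $+\infty$. This proves (i).

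Suppose now that~\eqref{e.main} and the hypotheses of (iv) hold. Lemma~\ref{l.back} gives $|p|/\rho_j\le Ce^{\eps x}+o(1)$, uniformly for $x\le-R$. In the limit, $|a\Psi_j|\le Ce^{\eps x}$ there. These two bounds and~\eqref{e.main} prove (iv).\qed

\subsection{The amplitude does not vanish: part (ii)}

\begin{lem}\label{l.nonzero}
Suppose that $u_0=o(e^{-\lambda_+x})$ at $+\infty$ and that (B) holds. Then $\cA$ is analytic in a complex neighborhood of $(-\omega,0]$, and $\lim_{E\downarrow-\omega}\cA(E)>0$.
\end{lem}

\begin{proof}
Let $\kappa_0=\sqrt\omega$. Recall that $\phi_0$ is a positive multiple of $-e^{cx/2}U'$. By~\eqref{e.tail} and the assumption on $u_0$,
\begin{equation}\label{e.split}
v_0=-\tau\phi_0+v_1,\qquad\text{with}\quad\tau>0,\quad v_1\in L^1(\R),\quad v_1(x)=o(e^{-\kappa_0x})\ \text{ as }x\to+\infty .
\end{equation}
Thus $\hat v_0$ is analytic in $\mathcal D\cap\{|\Im k|<\kappa_0\}$. By Lemma~\ref{l.F}, $|F|\le Ce^{-(1+\theta)\omega t}\min(1,e^{-cx/2})$. Hence the second term in~\eqref{e.A} is analytic in $\mathcal D\cap\{\Re E<\theta\omega\}$, a set that contains $-\omega$. This gives the first claim.

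Let $E=-\kappa^2$ with $0<\kappa<\kappa_0$. The Wronskian of $\phi_0$ and $\phi(\cdot,E)$ vanishes at $\pm\infty$, so $\hat\phi_0(E)=0$ and $\hat v_0(E)=\hat v_1(E)$. By~\eqref{e.phi}, uniformly for $\kappa$ near $\kappa_0$,
\[
\phi(x,-\kappa^2)=\beta_+(\kappa)e^{\kappa x}\one(x>0)+O(1),\qquad\beta_+(\kappa)=\tfrac12\big(\alpha(-\kappa^2)+\beta(-\kappa^2)/\kappa\big).
\]
Since $\phi_0$ is bounded, $\beta_+(\kappa_0)=0$, and so $\beta_+(\kappa)=O(\kappa_0-\kappa)$. On the other hand, \eqref{e.split} gives $\int_0^\infty v_1e^{\kappa x}dx=o(1/(\kappa_0-\kappa))$. The product tends to zero, and dominated convergence applies to the bounded remainder. Therefore $\hat v_1(-\kappa^2)\to\int v_1\phi_0\,dx$ as $\kappa\uparrow\kappa_0$. Using~\eqref{e.ai}, we conclude that
\[
\lim_{E\downarrow-\omega}\cA(E)=\int v_1\phi_0\,dx+\int_0^\infty\!\!\int F\phi_0\,dx\,dt=(\tau+a_0)\|\phi_0\|_2^2=\tau\|\phi_0\|_2^2>0.\qedhere
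\]
\end{proof}

In case (B), it follows that $\cA$ vanishes at $0$ to a finite order $m\ge0$. Lemma~\ref{l.linear}(ii) then gives~\eqref{e.main} with $j=N+1+m$ and $a\ne0$. In case (A), we already have~\eqref{e.main} with $a\neq0$.

In both cases, $v(t,\cdot)$ changes sign at least $j$ times for large $t$. By Sturm's theorem, so does $u_0-U$. If $u_0$ is steep, then $j=1$ and $v(t,\cdot)$ satisfies~\eqref{e.sturm}. As $\phi_1$ is first positive and then negative, this forces $a>0$.

It remains to check that no other choice of shift gives a smaller error. Suppose that
\[
\|\tu(t_l,\cdot+\sigma_l)-U\|_{L^\infty([-\Lambda,\infty))}=o(\rho_j(t_l))
\]
along a sequence $t_l\to\infty$. Evaluating at $x=\max(0,-\sigma_l)$ gives $U(|\sigma_l|)\to U(0)$, so $\sigma_l\to0$. Then, uniformly on $[0,1]$,
\[
\sigma_l\big(U'+o(1)\big)+\rho_j(t_l)\big(a\Psi_j+o(1)\big)=0 .
\]
We divide by $|\sigma_l|+\rho_j(t_l)$ and pass to a subsequence. This shows that $\phi_0$ and $\phi_j$ are linearly dependent on $[0,1]$, which is impossible since $\mu_j\ne0$. Hence $d_\Lambda\asymp\rho_j$.\qed

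\subsection{Every rate is attained: part (iii)}

We use a Lyapunov-Perron construction. Fix $j\ge1$, and let $\mu=\mu_j$ and $r=(1+\theta)\mu$. For functions on $[0,\infty)\times\R$, define
\[
\|v\|_{\cX}=\sup e^{\mu t}\max(1,e^{-x/2})|v|,\qquad\|F\|_{\cY}=\|F\|_{\cX}+\sup e^{rt+|x|/4}|F| .
\]
For $0\le i\le j$, let $\ell_i(v_0,F)=a_i$ if $i\le N$, and $\ell_i(v_0,F)=\cA^{(i-N-1)}(0)$ if $i>N$. By~\eqref{e.phi}, these linear functionals are bounded by a constant times $\sup e^{\sqrt\omega|x|/2}|v_0|+\|F\|_{\cY}$.

The functions $\phi_0,\dots,\phi_N$ correspond to distinct eigenvalues of the differential expression $H$, and the functions $\partial_E^m\phi(\cdot,0)/m!$ form a Jordan chain for the value $\omega$. Together they are therefore linearly independent on $(0,1)$. So there are $e_0,\dots,e_j\in C_c^\infty(0,1)$ with $\ell_i(e_l,0)=\delta_{il}$.

Given $\eps>0$, choose $x_1>1$ so large that $z=-e^{cx/2}U\one(x>x_1)$ satisfies $|z|\le\eps e^{-\sqrt\omega|x|/2}$. For $F\in\cY$, let $\mathcal SF$ be the solution of $v_t+Hv=F$ with
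\begin{equation}\label{e.v0}
v_0=z+\eps e_j-\sum_{i=0}^j\ell_i(z,F)e_i,\qquad\text{so that}\quad\ell_i(v_0,F)=\eps\delta_{ij}.
\end{equation}
Lemma~\ref{l.linear}(i) with $r'=\mu$ gives $|\mathcal SF|\le C(\eps+\|F\|_{\cY})e^{-\mu t}$. For $x\le-L$, the function $\bar v=e^{-\mu t+x/2}$ satisfies $\bar v_t+H\bar v\ge\bar v/2$, and $v_0=0$ there. By comparison, and by the same argument for differences,
\[
\|\mathcal SF\|_{\cX}\le C(\eps+\|F\|_{\cY}),\qquad\|\mathcal SF_1-\mathcal SF_2\|_{\cX}\le C\|F_1-F_2\|_{\cY},
\]
with $C$ independent of $\eps$.

For this proof only, extend $f$ to a $C^2$ function on $\R$. For $\tau\in(0,1)$, let $[p]=\max(-\tau,\min(p,\tau))$ and
\[
\mathcal N(v)=e^{cx/2}\big(f(U+[p])-f(U)-f'(U)[p]\big),\qquad p=e^{-cx/2}v .
\]
Then $|\mathcal N(v_1)-\mathcal N(v_2)|\le C\min(\tau,|p_1|+|p_2|)|v_1-v_2|$. On the unit ball of $\cX$, the minimum is bounded both by $\tau$ and by $2\tau^{1-\theta}e^{-\theta\mu t-x/4}$. Hence $\mathcal N$ maps this ball into $\cY$ with Lipschitz constant $C\tau^{1-\theta}$. We fix $\tau$ small. For all small $\eps$, the map $\mathcal S\circ\mathcal N$ is then a contraction of the ball, and its fixed point $v$ satisfies $\|v\|_{\cX}\le C\eps$.

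We check that the truncation is inactive. Choose $R>0$ with $U(-R)>1-\tau/2$. For small $\eps$, we have $|p|\le1-U(-R)<\tau/2$ on $[-R,\infty)$. On $(-\infty,-R)$, let $u^*$ solve~\eqref{e.moving} with initial value $U$ and boundary value $U(-R)+p(t,-R)$. By comparison, $1-\tau\le u^*\le1$. Thus $|u^*-U|\le\tau$, and $u^*-U$ solves the same truncated problem as $p$. That problem has a globally Lipschitz nonlinearity, so $p=u^*-U$.

Hence $U+p$ solves~\eqref{e.moving}. By~\eqref{e.v0}, its initial value differs from $U\one(x\le x_1)$ by a function of size $O(\eps)$ supported in $(0,1)$, so it takes values in $[0,1]$. By~\eqref{e.v0} and Lemma~\ref{l.linear}, \eqref{e.main} holds with the given $j$ and with $a\ne0$.\qed

\section{The proof of Theorem~\ref{t.HR}}\label{s.HR}

\subsection{Rapidly decaying tails: Proposition~\ref{p.cases}(i) and Theorem~\ref{t.HR}(i)}

After linearization and conjugation by $e^{cx/2}$, the passage from $u$ to its shape defect function becomes, up to a sign, the Darboux transformation~\cite{Crum} that removes the ground state of $H$. Indeed, $\phi_0'/\phi_0=c/2-\eta'(U)$. With $\mathcal T=\partial_x-\phi_0'/\phi_0$ we have, by~\eqref{e.Q},
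\[
H=\mathcal T^*\mathcal T,\qquad\mathcal T\mathcal T^*=H-2(\log\phi_0)''=-\partial_x^2+\omega+\widetilde V,\qquad\widetilde V=1-Q(U).
\]
Assume that $Q\le1$ and that $\phi(\cdot,E)$ is bounded for some $E\le0$. The function $\phi_0'/\phi_0$ is bounded by the Harnack inequality. Hence $\psi=\mathcal T\phi(\cdot,E)$ is bounded and tends to zero at $-\infty$. It solves $\psi''=(\widetilde V-E)\psi$, so $\psi^2$ is convex. Therefore $\psi\equiv0$. This means that $\phi(\cdot,E)$ is a multiple of $\phi_0$ and $E=-\omega$, which proves Proposition~\ref{p.cases}(i).

For the Hadeler-Rothe nonlinearities, \eqref{e.QHR} now shows that $\rho_1=t^{-3/2}e^{-\omega t}$, that $\Psi_1$ is a positive multiple of $\Psi$, and that $\mu_1=\omega<-f'(1)$. Theorem~\ref{t.HR}(i) follows from parts (i), (ii) and (iv) of Theorem~\ref{t.general}.\qed

\subsection{Slowly decaying tails: Theorem~\ref{t.HR}(ii)}

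Assume that $I(\infty)=\infty$. We may take $\gamma\le c/2$ in~\eqref{e.rothe}. We arrange $x_\infty=0$ by translating $U$, so that $I$ is unchanged. As in~\cite{AHR,AHR2}, the shape defect function $w=-\tu_x-\eta(\tu)$ solves
\[
w_t=w_{xx}+cw_x+\big(Q(\tu)+\eta''(\tu)w\big)w .
\]
Thus $W=e^{\omega t+cx/2}w$ solves
\begin{equation}\label{e.W}
W_t=W_{xx}-\widetilde VW+BW,\qquad B=Q(\tu)-Q(U)+\eta''(\tu)w .
\end{equation}
By Proposition~\ref{p.rough}, Lemma~\ref{l.back} and parabolic regularity, $|p|+|p_x|\le Ce^{-\delta t}\min(1,e^{-\gamma x})$ for $t\ge1$ and some $\delta>0$. Since $Q$ is Lipschitz and $\eta\in C^2([0,1])$, we get
\begin{equation}\label{e.B}
|w|+|B|\le Ce^{-\delta t}\min(1,e^{-\gamma x})\qquad\text{for }t\ge1 .
\end{equation}

Let $S(t)=\exp(t(\partial_x^2-\widetilde V))$ and $Z=e^{\omega t+cx/2}\tu$, with $Z_0=e^{cx/2}u_0$. Then
\begin{equation}\label{e.WZ}
W=-Z_x+\Big(\frac c2-\frac{\eta(\tu)}{\tu}\Big)Z .
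\end{equation}
The function $Z$ solves a heat equation with a bounded potential. So $Z(t)$, $S(t)Z_0$ and $e^{t\partial_x^2}Z_0$ are comparable for $t\le2$. The derivative of the heat kernel at time $s$ is bounded by $Cs^{-1/2}$ times the heat kernel at time $2s$. Duhamel's formula therefore gives $|Z_x(1)|+Z(1)\le CS(2)Z_0$. Together with~\eqref{e.W} and~\eqref{e.B}, this yields
\begin{equation}\label{e.Wbound}
Z(1)\ge C^{-1}S(1)Z_0\qquad\text{and}\qquad|W(t)|\le CS(t+1)Z_0\quad\text{for }t\ge1 .
\end{equation}

\subsubsection*{A test function}

By~\eqref{e.QHR}, $\widetilde V$ is positive and satisfies~\eqref{e.V} for a suitable $L$. Let $h$ be the function $\phi(\cdot,0)$ of Section~\ref{s.linear} for this potential. It is positive, increasing and convex, and it grows linearly at $+\infty$. So there are no eigenvalues below the threshold and there is no resonance. Moreover, $h'/h$ is bounded and tends to zero at $+\infty$. We set
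\[
\zeta_0=h\one(x<0),\qquad\zeta(t)=S(t)\zeta_0,\qquad J(t)=\int\zeta(t)Z_0\,dx=\int\zeta_0\,S(t)Z_0\,dx .
\]

\begin{lem}\label{l.zeta}
We have $\zeta_x\le(h'/h)\zeta$ for $t>0$, and $\zeta\le C(1+x_+)(1+t)^{-3/2}$. Moreover,
\[
J(t)\asymp J(t+1)\asymp t^{-3/2}I(t).
\]
\end{lem}

\begin{proof}
For each $b>0$, the function $\zeta-bh$ satisfies~\eqref{e.sturm} at $t=0$, and hence at all times. So $\zeta/h$ is nonincreasing in $x$, which is the first claim. We next apply Lemma~\ref{l.linear}(ii) to the potential $\widetilde V$, with $F=0$, $m=0$ and $a'=\int\zeta_0h\,dx>0$. It gives the second claim, and it shows that $\zeta(t,x)\asymp t^{-3/2}$ for each fixed $x$.

Let $G(t,x)=t^{-3/2}e^{-x^2/4t}$. For any function $q(x)$,
\[
(\partial_t-\partial_x^2+\widetilde V)(qG)=G\Big(-q''+\widetilde Vq+\frac{xq'-q}t\Big).
\]
Thus $xG$ is a supersolution for $x>0$. Also, $(x+e^{-x/2})G$ is a subsolution for $x\ge R_0$ if $R_0$ is large, and it vanishes there at $t=0$. The comparison principle gives
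\[
\zeta(t,x)\le CxG(t+1,x)\quad(x\ge1),\qquad\zeta(t+1,x)\ge C^{-1}xG(t,x)\quad(x\ge R_0).
\]
Consequently, $C^{-1}I(t-1)-C\le t^{3/2}J(t)\le CI(t+1)+C$ for $t\ge2$.

Finally, $I(t+1)\le CI(t)+C$ for $t\ge1$. Indeed, the two integrands are comparable for $y\le4c(t+1)$, and the integrand of $I(t+1)$ is at most $ye^{-cy/2}$ for larger $y$. Since $I(t)\to\infty$, the last claim follows.
\end{proof}

\subsubsection*{The lower bound}

Note that $t^{-3/2}=o(J(t))$. By~\eqref{e.W} and the symmetry of $S$,
\begin{equation}\label{e.dual}
\int W(t)\zeta_0\,dx=\int W(1)\zeta(t-1)\,dx+\int_1^t\!\!\int B(s)W(s)\zeta(t-s)\,dx\,ds .
\end{equation}
By~\eqref{e.Wbound}, $\int|W(s)|\zeta(t-s)\,dx\le CJ(t+1)$. So, by~\eqref{e.B}, the region where $x\ge R$ or $s\ge R$ contributes at most $C(e^{-\gamma R}+e^{-\delta R})J(t+1)$ to the last integral. In the remaining region $|W|\le C_Re^{cx/2}$, and the contribution is at most $C_Rt^{-3/2}$. As $R$ is arbitrary, the last term in~\eqref{e.dual} is $o(J(t))$.

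For the other term, we integrate by parts using~\eqref{e.WZ} and apply Lemma~\ref{l.zeta}:
\[
\int W(1)\zeta(t-1)\,dx\le\int\Big(\frac{h'}h+\frac c2-\frac{\eta(\tu(1))}{\tu(1)}\Big)Z(1)\zeta(t-1)\,dx .
\]
The bracket is bounded and tends to $c/2-\lambda_+=-\sqrt\omega$ as $x\to+\infty$. By~\eqref{e.Wbound}, the right side is therefore at most
\[
-\frac{\sqrt\omega}2\int Z(1)\zeta(t-1)\,dx+Ct^{-3/2}\le-C^{-1}J(t)
\]
for large $t$. Hence $|\int W(t)\zeta_0\,dx|\ge C^{-1}J(t)$ for large $t$.

On the other hand, for any translate $U_\sigma=U(\cdot+\sigma)$,
\begin{equation}\label{e.wode}
w=-(\tu-U_\sigma)_x-\big(\eta(\tu)-\eta(U_\sigma)\big).
\end{equation}
An integration by parts on $(-\infty,0)$ gives $|\int W(t)\zeta_0\,dx|\le Ce^{\omega t}\|\tu(t)-U_\sigma\|_\infty$, with $C$ independent of $\sigma$. Thus $d(t)\ge C^{-1}e^{-\omega t}J(t)$. By Lemma~\ref{l.zeta}, this is the desired lower bound.

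\subsubsection*{The upper bound}

Assume now that $u_0$ is nonincreasing. The function $\bar w=e^{-\omega t-cx/2}S(t)Z_0$ solves
\begin{equation}\label{e.wbar}
\bar w_t=\bar w_{xx}+c\bar w_x+Q(U)\bar w,\qquad\bar w(0)=u_0,
\end{equation}
and $|w(t)|\le C\bar w(t+1)$ by~\eqref{e.Wbound}.

Let $\bar h=e^{-cx/2}\phi(\cdot,-c^2/4)$, again for the potential $\widetilde V$. It is positive and satisfies $(e^{cx}\bar h')'=e^{cx}\widetilde V\bar h$. Integrating from $-\infty$ gives
\[
0<\bar h'(x)\le\bar h(x)\int_{-\infty}^xe^{-c(x-y)}\widetilde V(y)\,dy .
\]
The last integral decays exponentially as $x\to+\infty$, so $\bar h$ is increasing and bounded. The function $e^t\bar h$ solves the equation in~\eqref{e.wbar}, and $u_0-b\bar h$ satisfies~\eqref{e.sturm} for every $b>0$. By Sturm's theorem, $\bar w/\bar h$ is nonincreasing in $x$.

By~\eqref{e.QHR}, we may fix $R>0$ so that $Q(U)\le-\omega-1$ on $(-\infty,-R]$. For $x\ge-R$ and $t\ge T$, with $T$ large, the monotonicity just proved gives
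\[
\bar w(t,x)\le C\int_{-R-1}^{-R}\bar w(t,y)\,dy\le Ce^{-\omega t}J(t)\le Ct^{-3/2}e^{-\omega t}I(t).
\]
For $x\le-R$, we fix $t$ and compare $\bar w(s,x)$ with the supersolution $CI(t)s^{-3/2}e^{-\omega s}$ for $T\le s\le t$, using that $I$ is nondecreasing. This gives the same bound there. Consequently,
\[
\|w(t)\|_\infty\le Ct^{-3/2}e^{-\omega t}I(t).
\]

We return from $w$ to $u$ as in~\cite{AHR}. Choose $\sigma=\sigma(t)$ with $\tu(t,0)=U(\sigma)$, and let $z=\tu-U_\sigma$. By~\eqref{e.wode},
\[
z_x+\eta'(\xi)z=-w,\qquad z(t,0)=0,
\]
where $\xi$ lies between $\tu$ and $U_\sigma$. As $t\to\infty$, we have $\sigma\to0$ and $\xi\to U$ uniformly. Since $\eta'(0)>0>\eta'(1)$, this equation is uniformly damped, outside a fixed compact set, as $x$ moves away from the origin. Therefore $d(t)\le\|z\|_\infty\le C\|w(t)\|_\infty$ for large $t$, and the proof is complete.\qed

\section{Examples with slower convergence}\label{s.example}

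We now prove Proposition~\ref{p.cases}(ii). The idea is to let the wave split into two pushed waves of the same speed that are far apart. Their relative position then relaxes very slowly.

Fix $c>2$. For $0\le s<1$, let
\[
\eta_s(u)=\frac{\lambda_+}\pi\sin(\pi u)\sqrt{1-s\sin^2(\pi u)},\qquad f_s=\eta_s(c-\eta_s').
\]
We have
\[
|\eta_s'(u)|=\lambda_+\frac{|\cos\pi u|}{\sqrt{1-s\sin^2\pi u}}\,\big|1-2s\sin^2\pi u\big|\le\lambda_+<c .
\]
Thus $f_s$ is real analytic and positive on $(0,1)$, with $f_s'(0)=\lambda_+\lambda_-=1$ and $f_s'(1)=-\lambda_+(c+\lambda_+)<0$. The solution of $-U_s'=\eta_s(U_s)$ with $U_s(0)=1/2$ is a wave of speed $c$. It decays with the larger exponent $\lambda_+$, so $c$ is the minimal speed. Let $H_s$, $V_s$ and $N(s)$ be the corresponding operator, potential and number of eigenvalues in $(0,\omega)$.

\medskip
\noindent{\bf The case $s=0$.} Here $Q(u)=c\lambda_+\cos\pi u-\lambda_+^2\le\lambda_+\lambda_-=1$. By Proposition~\ref{p.cases}(i), $N(0)=0$ and $H_0$ is not resonant.

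\medskip
\noindent{\bf A small second eigenvalue.} As $s\to1$, the function $\eta_s(u)$ converges, locally uniformly with all derivatives, to $\eta_0(2u)/2$ on $(0,1/2)$ and to $\eta_0(2u-1)/2$ on $(1/2,1)$. Define $x_s^\pm$ by $U_s(x_s^+)=1/4$ and $U_s(x_s^-)=3/4$. Then, locally uniformly,
\[
U_s(\cdot+x_s^+)\to\tfrac12U_0,\qquad U_s(\cdot+x_s^-)\to\tfrac12(1+U_0).
\]
In particular, $x_s^+-x_s^-\to\infty$. The expression $f'=\eta'(c-\eta')-\eta\eta''$ is invariant under these rescalings, so $V_s(\cdot+x_s^\pm)\to V_0$ locally uniformly.

We may assume that $\eps<\omega$. Since the bottom of the spectrum of $H_0$ is zero, there is $\psi\in C_c^\infty(\R)$ with $\langle H_0\psi,\psi\rangle<\eps\|\psi\|_2^2$. For $s$ close to $1$, the two functions $\psi(\cdot-x_s^\pm)$ have disjoint supports and satisfy the same inequality for $H_s$. By the min-max principle, $N(s)\ge1$ and $\mu_1<\eps$.

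\medskip
\noindent{\bf A resonance.} The map $s\mapsto V_s$ is continuous from $[0,1)$ to $L^\infty(\R)$, and~\eqref{e.V} holds locally uniformly in $s$. By the min-max principle, the set $\{s:N(s)\ge1\}$ is open in $[0,1)$.

The set of $s$ for which $N(s)=0$ and $H_s$ is not resonant is also open. Indeed, $\phi(\cdot,0)$ depends continuously on $s$ in $C^1_{\rm loc}$, the numbers $\alpha(0)$ and $\beta(0)$ are continuous in $s$, and the error in~\eqref{e.phi} is locally uniform in $s$. At a point of this set, $\phi(\cdot,0)$ has exactly one zero, and that zero is simple. For nearby $s$, there is no zero in $(-\infty,-L]$, and there is none near $+\infty$ because $\beta(0)\ne0$. So there is still exactly one zero.

These two open sets are disjoint and nonempty, so they do not cover the interval $[0,1)$. For any $s$ outside their union, $N(s)=0$ and $H_s$ is resonant.\qed

\begin{thebibliography}{99}

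\bibitem{AHR} J.~An, C.~Henderson and L.~Ryzhik, Front location determines convergence rate to traveling waves, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 42 (2025), 895--932. Theorem numbers refer to arXiv:2307.09523.

\bibitem{AHR2} J.~An, C.~Henderson and L.~Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, \emph{Arch. Ration. Mech. Anal.} 247 (2023), article 88.

\bibitem{Angenent} S.~Angenent, The zero set of a solution of a parabolic equation, \emph{J. Reine Angew. Math.} 390 (1988), 79--96.

\bibitem{AW} D.~G. Aronson and H.~F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{BBD} J.~Berestycki, \'E.~Brunet and B.~Derrida, Exact solution and precise asymptotics of a Fisher-KPP type front, \emph{J. Phys. A} 51 (2018), 035204.

\bibitem{Bramson} M.~Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, \emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.

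\bibitem{Chen} X.~Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, \emph{Adv. Differential Equations} 2 (1997), 125--160.

\bibitem{Crum} M.~M. Crum, Associated Sturm-Liouville systems, \emph{Quart. J. Math.} 6 (1955), 121--127.

\bibitem{EvS} U.~Ebert and W.~van Saarloos, Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts, \emph{Physica D} 146 (2000), 1--99.

\bibitem{FM} P.~C. Fife and J.~B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Ration. Mech. Anal.} 65 (1977), 335--361.

\bibitem{Graham} C.~Graham, Precise asymptotics for Fisher-KPP fronts, \emph{Nonlinearity} 32 (2019), 1967--1998.

\bibitem{HR} K.~P. Hadeler and F.~Rothe, Travelling fronts in nonlinear diffusion equations, \emph{J. Math. Biol.} 2 (1975), 251--263.

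\bibitem{KPP} A.~N. Kolmogorov, I.~G. Petrovskii and N.~S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, \emph{Bull. Univ. \'Etat Moscou, S\'er. A} 1 (1937), 1--25.

\bibitem{LN} J.~A. Leach and D.~J. Needham, \emph{Matched Asymptotic Expansions in Reaction-Diffusion Theory}, Springer, London, 2004.

\bibitem{Murata} M.~Murata, Asymptotic expansions in time for solutions of Schr\"odinger-type equations, \emph{J. Funct. Anal.} 49 (1982), 10--56.

\bibitem{Patterson} R.~Patterson, Convergence rates to traveling waves for an FKPP model with nonlinear advection, arXiv:2609.03084 (2026).

\bibitem{Rothe} F.~Rothe, Convergence to pushed fronts, \emph{Rocky Mountain J. Math.} 11 (1981), 617--633.

\bibitem{Sattinger} D.~H. Sattinger, On the stability of waves of nonlinear parabolic systems, \emph{Adv. Math.} 22 (1976), 312--355.

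\bibitem{TNT} A.~D.~O. Tisbury, D.~J. Needham and A.~Tzella, The evolution of traveling waves in a KPP reaction-diffusion model with cut-off reaction rate. II. Evolution of traveling waves, \emph{Stud. Appl. Math.} 146 (2021), 330--370.

\bibitem{Weidmann} J.~Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics 1258, Springer, Berlin, 1987.

\end{thebibliography}

\end{document}
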